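\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
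\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The monodromy of compact Lagrangian fibrations modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varvak proved that the monodromy representation of a compact Lagrangian fibration of maximal variation is irreducible over $\C$. We extend this to positive characteristic, with a set of exceptional primes that depends neither on the fibration nor on its dimension. For $\ell\notin\{2,3,5,7,13\}$, the representation over $\ol{\F}_\ell$ has exactly one nontrivial composition factor, and each of the five primes is an exception in every dimension. If moreover $\ell$ is prime to the degree of the polarization induced by an ample class, the representation is irreducible. In dimensions $8$ to $18$, this last statement is proved when the Picard number is less than $2\ell$.
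\end{abstract}

\maketitle

\section{Introduction}

Hyperk\"ahler manifolds form one of the three classes of factors in the Beauville--Bogomolov decomposition, and much of what is known about them comes from fibering them by Abelian varieties.

\begin{definition}
A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$, of dimension $2n$, whose holomorphic 2-forms are the multiples of a symplectic form $\sigma$. A Lagrangian fibration is a surjective holomorphic map $f:X\to B$ onto a normal variety with connected Lagrangian fibers.
\end{definition}

We take $B=\PP^n$ throughout. This holds whenever $B$ is smooth \cite{Hwa,GL}, and by recent work it is no restriction at all; see \cite{OA,Liu} and \cite[\S2.1]{FWZ2}. Over the set $B^\circ$ of regular values the fibers $X_b$ are Abelian varieties, and $V_\Z=R^1f_*\Z$ is a polarizable variation of Hodge structures. Its period map is either constant or generically immersive \cite{vGV,Bak}. In the second case $f$ is \textbf{of maximal variation}, and Varvak proves that $V_\C$ is then an irreducible representation of $\pi_1(B^\circ)$ \cite[Corollary 4.5]{Var1}. The Zariski closure of the monodromy group has since been studied in \cite{Var2} and \cite[\S2.2]{FWZ2}.

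These results depend only on $V_\Q$. They imply that $V_\Z$ is irreducible modulo almost every prime, but they do not bound the exceptional primes, which govern the isogenies of the generic fiber. To bound them uniformly is the analogue for Lagrangian fibrations of Mazur's isogeny theorem. For elliptic surfaces such a bound comes from the genus of modular curves \cite{CH}. We show that the bound for elliptic K3 surfaces persists in all dimensions.

\begin{definition}
A prime $\ell$ is \textbf{admissible} for $f$ if $\ell\geq 11$, except that we exclude $\ell=13$ when all smooth fibers of $f$ are isogenous to products of elliptic curves.
\end{definition}

\begin{theorem}[=Theorem \ref{one-factor}]\label{intro-A}
Let $f:X\to\PP^n$ be a Lagrangian fibration of maximal variation, and let $\ell$ be admissible. Counted with multiplicity, $V_\Z\otimes\ol{\F}_\ell$ has exactly one nontrivial composition factor.
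\end{theorem}

There is no assumption here on the dimension, the deformation type or the singular fibers, and $X$ need not be general in moduli. The statement fails for each of $\ell=2,3,5,7,13$ in every dimension (Example \ref{ex-sharp}). Trivial factors do occur at primes dividing the degree of the primitive polarization (Example \ref{ex-kummer}), and our second result rules them out away from the polarization.

\begin{theorem}[=Theorem \ref{irreducible}]\label{intro-B}
Suppose in addition that $\ell\nmid\chi(X_b,A)$ for some ample line bundle $A$ on $X$. If $n\leq3$ or $n\geq10$, then $V_\Z\otimes\ol{\F}_\ell$ is irreducible. For $4\leq n\leq 9$ the same holds provided that the Picard number satisfies $\rho(X)<2\ell$.
\end{theorem}

For a fibration which is semistable in codimension one, it follows that the monodromy group is dense in $\Sp_{2n}(\Z_\ell)$ for all these primes (Corollary \ref{surjective}).

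\begin{remark}
We have not been able to remove the condition $\rho(X)<2\ell$ for $4\le n\le9$. For $5\leq n\leq9$ it holds for all $\ell\geq43$, since $b_2(X)\leq 8n+13$ by \cite{FWZ1}. For $n=4$ it holds for all $\ell$ beyond an absolute constant, by the finiteness theorem of \cite{EM}.
\end{remark}

Our starting point is due to Fu, Wang and Zheng \cite{FWZ1,FWZ2}. For very general fibrations of Picard number two, they show that the cohomology of $V_\Q$ on a moving line has finite monodromy. They prove its variable part irreducible by the Radon transform, and they obtain root systems from lines tangent to the discriminant. We apply the same transform to an arbitrary fibration and reduce it modulo $\ell$, which turns our question into one about finite groups. Sections \ref{sec-groups} and \ref{sec-review} collect the tools. Section \ref{sec-nonlinear} treats discriminants with a nonlinear component. A union of hyperplanes has no tangent lines, and Section \ref{sec-linear} handles this case with the cubic form of Donagi and Markman. Section \ref{sec-torsion} removes the trivial factors.

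\subsection*{Notation and conventions}
\begin{itemize}
\item $f:X\to B=\PP^n$ is a Lagrangian fibration of maximal variation.
\item $\ell\geq11$ is a prime and $\Bbbk=\ol{\F}_\ell$.
\item $V_K=V_\Z\otimes K$, and $V=V_\Q$ has polarization $\langle\,,\rangle$ and flat bundle $(\cV,\nabla)$.
\item $\cV^{>-1}$ and $\cV^{\geq0}$ are Deligne's extensions with residue eigenvalues in $(-1,0]$ and $[0,1)$.
\item $T_H$ is the local monodromy around a prime divisor $H\subseteq B$, and $\Phi_H=\im(T_H-1)$.
\item $\Delta$ is the union of the $H$ with $T_H\neq1$. The variation extends over $B\smallsetminus\Delta$.
\item $\ol U$ is the semisimplified reduction over $\Bbbk$ of a rational representation or perverse sheaf $U$ admitting an integral structure. It does not depend on that structure; see \cite{Jut}.
\end{itemize}

\section{Structure Theory of Finite Monodromy Groups}\label{sec-groups}

Since $\ell\geq 11$, a finite subgroup of $\GL_m(\Q)$ with $m\leq9$ has order prime to $\ell$. In higher dimensions we use the classification of Lange and Mikha\^ilova.

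\begin{proposition}[\cite{LM}, Theorems 1 and 2]\label{LM}
Let $m\geq10$. A finite irreducible subgroup of $\mathrm O(m)$ generated by elements $w$ with $\rk(w-1)\leq2$ is one of the following:
\begin{itemize}
\item[(i)] $\mathfrak A_{m+1}$ or $\mathfrak S_{m+1}$ in the standard representation;
\item[(ii)] a group of signed permutation matrices which contains the even sign changes and permutes the axes through $\mathfrak A_m$ or $\mathfrak S_m$;
\item[(iii)] a group permuting the summands of a decomposition of $\R^m$ into planes;
\item[(iv)] an irreducible unitary reflection group, regarded as a real group.
\end{itemize}
\end{proposition}

We call an element $w$ of finite order \textbf{elementary} if it is a reflection, or if $\rk(w-1)=2$ and $w$ is a rotation of order $3$, $4$ or $6$.

\begin{lemma}\label{finite-groups}
Let $E$ be a rational vector space and $W\subseteq\GL(E)$ a finite, absolutely irreducible group. Let $R\neq1$ be a normal subgroup generated by elementary elements. Then one of the following holds.
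\begin{itemize}
\item[(a)] $\ol E$ is irreducible, and $\dim\ol E^w=\dim E^w$ for all $w\in W$.
\item[(b)] There are a subgroup $W'$, a character $\varepsilon:W'\to\{\pm1\}$, and a $W'$-set $\Omega$ of size $m\geq11$, permuted through $\mathfrak A_m$ or $\mathfrak S_m$, such that
\[
\Ind_{W'}^W(\varepsilon\otimes\Q^\Omega)=E\oplus M,\qquad M=\Ind_{W'}^W\varepsilon,
\]
and $R$ acts trivially on $M$.
\end{itemize}
If $R=W$ and $-1\in W$, then \textup{(a)} holds.
\end{lemma}

\begin{proof}
Write $E_\R=\bigoplus E_i$ as a sum of irreducible $R$-modules. None is trivial, as $E^R=0$. An elementary $w$ acts irreducibly on the real space $\im(w-1)$, so it acts nontrivially on only one $E_i$. Hence $R=\prod R_i$ with $R_i\subseteq\GL(E_i)$ generated by elementary elements. The $E_i$ are rational, pairwise non-isomorphic, and permuted transitively by $W$. So $E=\Ind_{W'}^WE_1$, where $W'$ is the stabilizer of $E_1$, and $E_1$ is absolutely irreducible under $W'$.

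Call a representation \emph{good} if its reduction is irreducible and it has an invariant $\Z_\ell$-lattice which is a direct summand of a permutation lattice. Good representations satisfy (a). If $E_1$ is good, so is $E$. Indeed, by Clifford's theorem $\ol E_1$ has no trivial $R_1$-constituent, while $R_1$ acts trivially on the other $\ol E_i$, so the induced module is irreducible.

If $\dim E_1\leq9$, then $W'$ acts on $E_1$ through a group of order prime to $\ell$, and $E_1$ is good. Otherwise we apply Proposition \ref{LM} to $R_1$. An element with $\rk(w-1)\le2$ which moves one of the planes in (iii) has eigenvalues $-1,-1$, so it is not elementary. This excludes (iii), as well as the imprimitive groups in (iv). Primitive unitary reflection groups of rank at least five contain only reflections of order two \cite{ST}, which excludes the rest of (iv).

In case (ii), the diagonal subgroup is the largest normal $2$-subgroup of $R_1$. It is therefore normalized by $W'$, and it acts on the axes by distinct characters. So $E_1$ is induced from a sign character and is good. In case (i), put $m=\dim E_1+1$. The normalizer of $R_1$ in $\mathrm O(E_1)$ is $\{\pm1\}\times\mathfrak S_m$, and projecting $W'$ to the two factors gives (b).

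Finally, if $R=W$ in (b), then $M$ is trivial and $W$ is $\mathfrak A_m$ or $\mathfrak S_m$, which does not contain $-1$.
\end{proof}

The next lemma will be used to show that $M$ is trivial. Let $G$ be the fundamental group of the complement of $s$ lines through the origin of $\C^2$. It is generated by meridians $g_1,\dots,g_s$ whose product $c$ is central. For a complex representation $U$ of $G$ with finite image, let $U_\chi$ be the $\chi$-eigenspace of $c$, and set
\[
h(U)=\sum_i\rk(g_i-1)-\dim U/U^G,\qquad
\mu(U)=\dim U_1/U^G+\sum_{\chi\neq1}h(U_\chi).
\]
Here $h(U)$ is the dimension of $H^1(j_*U)$ on a general affine line. The number $\mu(U)\le h(U)$ is the dimension of the vanishing cycles of $\IC(U)$ at the origin for a general linear function. Indeed, for $U$ irreducible and nontrivial, the stalk of $\IC(U)$ at the origin is zero if $c\neq1$, and is $H^1(\PP^1,j_*U)$ if $c=1$. The vanishing cycles coming from $U_1$ have monodromy eigenvalue $1$.

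Call an irreducible $U$ \emph{singular} if $\mu(U)>0$. The nonsingular ones are exactly the characters which are nontrivial on at most one $g_i$. To see this, suppose $c\neq1$ and $h(U)=0$, and pick $g_i$ acting nontrivially. The other $g_j$ then have a common fixed vector, on which $g_i$ acts as the scalar $c$.

\begin{lemma}\label{conical}
Let $G'\subseteq G$ have finite index, let $\varepsilon:G'\to\{\pm1\}$ be a character, and let $\Omega$ be a $G'$-set of size $m\geq11$. Write $\widetilde E=\Ind_{G'}^G(\varepsilon\otimes\C^\Omega)=E\oplus M$ with $M=\Ind_{G'}^G\varepsilon$. Suppose that $\mu(E)\leq2$, and that $\mu(E)=1$ if $E_1\neq E^G$. Then $\mu(M)=0$.
\end{lemma}

\begin{proof}
Assume $\mu(M)>0$. Note that every orbit in $\Omega$ gives a summand of $\widetilde E$ containing a copy of $M$.

Suppose first that $E_1\neq E^G$. Then $E$ is a sum of characters, exactly one of which is singular. An element acting trivially on $E$ acts trivially on $\widetilde E$, so $\widetilde E$ is also a sum of characters. Those coming from one orbit form a coset of a finite group of characters, and some member is nontrivial on two generators $g_i,g_j$. The members trivial on $g_i$ form a proper subcoset or the empty set, and likewise for $g_j$. Two proper subcosets which do not cover a coset leave at least a quarter of it uncovered. Hence $E$ contains at least $(m/4-1)\dim M>1$ singular characters, a contradiction.

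Now suppose $E_1=E^G$, so that $h(E)=\mu(E)\leq2$. Let $Y$ be the connected branched cover of a disc defined by $G/G'$, let $e(Y)$ be its Euler characteristic, and let $b$ be the number of points of $Y$ at which $\varepsilon$ ramifies. The negative of a permutation of $\Omega$ fixes a subspace of dimension at most $m/2$. Computing on $Y$, we get
\[
1\leq h(M)=b-e(Y)+\dim M^G,\qquad
2\geq h(E)\geq b\left(\tfrac m2-1\right)-(m-1)e(Y).
\]
So either $Y$ is an annulus and $\varepsilon=1$, or $Y$ is a disc and $b=2$. In both cases $\mu(M)=h(M)=1$. Since $\dim M_1$ counts the boundary circles on which $\varepsilon$ is trivial, $M_1/M^G$ is a singular character $\psi$, with $\psi^2=1$.

As $\psi$ does not occur in $E$, the set $\Omega$ is a single orbit, and $\widetilde E=\Ind_{G''}^G\varepsilon$ for a point stabilizer $G''$. A character occurs in $\widetilde E$ if and only if it restricts to $\varepsilon$ on $G''$, and then it occurs once. Thus $d=\dim\widetilde E_1$ equals $2$ if $\varepsilon|_{G''}=1$, and equals $1$ otherwise. The orbits of $c$ on $G/G''$ have a common length $r$, and $c^r$ acts by a scalar, which is $1$ because $d>0$. So every $r$-th root of unity is an eigenvalue of multiplicity $d$, and $rd\geq11$.

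Since $\mu(\widetilde E)\leq3$, at most two of the $\widetilde E_\chi$ with $\chi\neq1$ have a singular constituent. Any other such $\widetilde E_\chi$ contains a nonsingular character $\kappa$. The character $\psi\kappa^a$ is singular when $\chi^a\neq-1$, and it occurs in $\widetilde E_{\chi^a}$ when $a$ is even or $d=2$. If $d=2$, taking $a=1$ shows that all $r-2\geq4$ eigenspaces with $\chi\neq\pm1$ have a singular constituent. If $d=1$, then $r\geq11$ and we may take $\chi$ primitive. Then $\chi^2$ has order at least six, and again four eigenspaces have a singular constituent. Both cases are impossible.
\end{proof}

\section{Review of Canonical Extensions and the Radon Transform}\label{sec-review}

In this section $n\geq2$, and $P\subseteq B$ is a general plane. By the Zariski--Lefschetz theorem, restricting to $P$ does not change the monodromy group.

Contraction with $\sigma$ gives an isomorphism $\theta:\cT_{B^\circ}\to F^1\cV$, which is closed as a $\cV$-valued 1-form \cite[Lemma 3.1]{BS}. For a map $g:C\to B$ from a smooth curve meeting $B^\circ$, the inverse of $\theta$ extends to an inclusion
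\begin{equation}\label{inclusion}
F^1\cV_C^{>-1}\subseteq g^*\cT_B .
\end{equation}
This is proved in \cite[\S2]{BS}, where it is stated for rational curves; the proof is local on $C$.

\begin{lemma}\label{lines}
For every $x\in B$, equality holds in \eqref{inclusion} for a general line $C$ through $x$.
\end{lemma}

\begin{proof}
The line $C$ is a general fiber of the projection from $x$, so its monodromy group is normal in that of $V$. It is nontrivial by maximal variation. As $V$ is irreducible, $V|_C$ has no invariants, and so $H^2(C,j_*V)=0$. Put $\mathcal G=F^1\cV_C^{>-1}$. By \cite{Zuc}, $H^1(C,\omega_C\otimes\mathcal G)$ is a Hodge piece of this group. Hence all summands of $\mathcal G$ have degree at least $1$.

For a K\"ahler form $\kappa$, the integral of $\sigma\wedge\ol\sigma\wedge\kappa^{n-1}$ over $f^{-1}(C)$ is finite. So $\theta|_C$ is square integrable, and it defines a nonzero section of $\omega_C\otimes\mathcal G$. Thus one summand has degree at least $2$, and $\deg\mathcal G\geq n+1=\deg\cT_B|_C$.
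\end{proof}

Consequently, if $\nu$ is the blow-up of an irreducible subvariety $Z$, then $\nu^*\cT_B=F^1\cV^{>-1}$ at the general point of the divisor dominating $Z$. For divisors $Z$, the next lemma is essentially contained in \cite[\S3]{BS} and \cite[\S3]{Var2}.

\begin{lemma}\label{local}
Let $Z$ have codimension $k$, and let $c$ be the monodromy around that divisor. The residue of $\nabla$ kills $\theta(\xi)$ for $\xi$ tangent to $Z$, and $c$ is the identity on a nondegenerate rational subspace of dimension $2n-2k$.
\end{lemma}

\begin{proof}
Take coordinates $(s,t)$ with $Z=\{t_1=\dots=t_k=0\}$. The residue is induced by $\nabla_e$, where $e=\sum t_i\partial_{t_i}$. As $\theta$ is closed, $\nabla_e\theta(\partial_{s_j})=\sum_i t_i\nabla_{\partial_{s_j}}\theta(\partial_{t_i})$, and this section of $\cV^{>-1}$ vanishes along the divisor. So $F^1\cap\ker(c-1)$ has dimension at least $n-k$ in the limit mixed Hodge structure. The weights of $\ker(c-1)$ are $0$ and $1$. Its weight one quotient therefore has dimension at least $2n-2k$, and the polarization is nondegenerate on it.
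\end{proof}

Each component $H$ of $\Delta$ is thus of one of three types:
\begin{itemize}
\item[\textbf{(U)}] $\dim\Phi_H=1$ and $T_H$ is unipotent;
\item[\textbf{(F)}] $\Phi_H$ is a symplectic plane on which $T_H$ has order $3$, $4$ or $6$;
\item[\textbf{(S)}] $\Phi_H$ is a symplectic plane on which $-T_H$ is unipotent.
\end{itemize}

\begin{lemma}\label{nontrivial}
$\ol V$ has at least one nontrivial composition factor.
\end{lemma}

\begin{proof}
Suppose not. Then every eigenvalue of a quasi-unipotent monodromy operator has $\ell$-power order. By Lemma \ref{local} and $\ell-1>4$, the monodromy is unipotent around $\Delta\cap P$, and also around the first exceptional curve over each of its singular points.

Let $\nu:\widetilde P\to P$ be a log resolution of $\Delta\cap P$, and put $\mathcal H=F^1\cV^{>-1}$ on $\widetilde P$. By \eqref{inclusion}, $\mathcal H\subseteq\nu^*\cT_B$. The Hodge class is a nef $\Q$-divisor. It is obtained from $c_1(\mathcal H)$ by subtracting positive multiples of the boundary curves with non-unipotent monodromy. So it equals $\nu^*c_1(\cT_B)-Z$, where $Z$ is effective. By Lemma \ref{lines}, $Z$ is exceptional and omits the first exceptional curve over each point. If $Z\neq0$, some contracted curve meets $Z$ positively, contradicting nefness.

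Hence all local monodromies on $\widetilde P$ are unipotent, and $\mathcal H=\nu^*\cT_B$. The canonical extension has nilpotent residues, so its rational Chern classes vanish. It is an extension of $\mathcal H^\vee$ by $\mathcal H$, so $\mathrm{ch}_2(\mathcal H)=0$. But $\mathrm{ch}_2(\cT_B|_P)=(n+1)/2$.
\end{proof}

We now recall the Radon transform, given by pulling back to the incidence variety in $P\times P^\vee$ and pushing forward. For a point or irreducible curve $Z$ in a plane, write $Z^\vee$ for its projective dual. Write $\phi_Z\cF$ for the vanishing cycles of a perverse sheaf $\cF$ at a general conormal vector to $Z$, with their monodromy operator. If $Z$ is a curve with local monodromy $T$ on $U$, then $\phi_Z\IC(U)=\im(T-1)$ with the operator $T$.

\begin{proposition}[\cite{Bry}, \S5]\label{radon}
Over any field of coefficients, the Radon transform is an equivalence between perverse sheaves on $P$ and on $P^\vee$ modulo constant sheaves. It gives a bijection $\cF\mapsto\widehat\cF$ on nonconstant simple objects, whose inverse is the dual transform. Moreover $\phi_{Z^\vee}\widehat\cF\simeq\phi_Z\cF$. The monodromy operator is preserved if $Z$ is a point or a line, and is multiplied by $-1$ otherwise.
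\end{proposition}

The equivalence uses only base change and Artin vanishing; for finite coefficients see also \cite{PS}. The last two assertions follow by computing with a general pencil, the sign coming from a simple tangency.

Call a simple perverse sheaf \textbf{negligible} if it is the constant sheaf on a point, on a line, or on the whole plane. The transform exchanges the first two kinds. It is defined over $\Z$, so it commutes with reduction in the Grothendieck group. Put
\[
\cM=\IC_P(V),\qquad\cN=\widehat\cM .
\]
Both are absolutely simple by Varvak's theorem, and $\ol\cM$ and $\ol\cN$ have the same number of non-negligible factors. The next proposition is \cite[Proposition 2.6 and Lemma 2.7]{FWZ2} for very general $X$. We include a proof for arbitrary $X$.

\begin{proposition}\label{finite}
If $\cN$ has full support, then $\cN=\IC(E)$ for an absolutely irreducible rational local system $E$ with finite monodromy group $W$.
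\end{proposition}

\begin{proof}
Here $E$ is the nonconstant part of the weight two variation $H^1(C,j_*V)$, as $C$ runs over the general lines in $P$. By Lemma \ref{lines} and \cite{Zuc}, the $(2,0)$-part of this variation is $H^0(C,\omega_C\otimes\cT_B)$, which is spanned by $\theta|_C$. This class is flat, because $\theta$ is a closed form on $B^\circ$. So $E$ has type $(1,1)$, and its monodromy preserves a lattice and a definite form.
\end{proof}

\section{Fibrations with Nonlinear Discriminant}\label{sec-nonlinear}

We begin with the classical case of rank two, which accounts for the prime $13$.

\begin{lemma}\label{elliptic}
Let $U$ be a nonconstant integral variation of weight one and rank two on an open subset of $\PP^1$. If $\ell\neq13$, then $\ol U$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise the monodromy modulo $\ell$ lies in a Borel or a nonsplit Cartan subgroup, and $\PP^1$ dominates $X_0(\ell)$ or $X_{\mathrm{ns}}(\ell)$. These curves are rational only for $\ell\in\{2,3,5,7,13\}$ and $\ell\leq5$ respectively.
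\end{proof}

For the rest of the section $n\geq2$.

\begin{proposition}\label{curve}
Suppose that $\cN$ does not have full support. Then $\Delta$ has a nonlinear component, and the smooth fibers are isogenous to products of elliptic curves. If $\ell\neq13$, then $\ol\cN$ has exactly one non-negligible factor.
\end{proposition}

\begin{proof}
The support of $\cN$ is not a point, as $\cM$ has full support. It is not a line $z^\vee$, since $V|_P$ would then be constant along the lines through $z$. So $\cN=\IC_Z(U)$ for a nonlinear curve $Z$. By Proposition \ref{radon}, $Z^\vee$ is a component of $\Delta\cap P$ whose monodromy is $-1$ on $\Phi\simeq U$. Thus $U$ has rank two. The local system with fibers $\bigoplus_{y\in Z\cap p^\vee}U_y$, for $p\in P$ general, is semisimple without invariants, so it equals $V$.

In particular $U$ has infinite monodromy. The connected algebraic monodromy group of $V$ is semisimple \cite{Del71}, so it acts irreducibly on each $U_y$. As $p$ moves along the line $y^\vee$, the summand $U_y$ is constant while the others have infinite monodromy. So the $U_y$ are the isotypic components for this group. By \cite[Proposition 1.13]{Del87}, they are rational subvariations on a connected finite cover $B'$ of $B^\circ$, and the fibers split up to isogeny. The Hodge structure on $U_y$ is constant along $y^\vee$, so $U$ is a nonconstant variation on an open subset of $Z$.

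We claim that $Z$ is rational. Consider the images in $B$ of the components of the general level sets of the $j$-invariant of one elliptic factor on $B'$. They meet the general plane in lines, so they are hyperplanes. They form an irreducible curve $Z'\subseteq B^\vee$ dominating $Z$. At most $n$ of them pass through a general point, one for each elliptic factor, so $\deg Z'\leq n$. They have no common point, since the period map would contract the lines through such a point. Hence $Z'$ is a rational normal curve, which proves the claim.

If $\ell\ne13$, Lemma \ref{elliptic} now shows that $\ol\cN$ consists of the simple sheaf $\IC_Z(\ol U)$ and skyscrapers.
\end{proof}

\begin{proposition}\label{full}
Suppose that $\cN$ has full support and $\Delta$ has a nonlinear component. Then $\ol\cN$ has exactly one non-negligible factor.
\end{proposition}

\begin{proof}
Let $E$ and $W$ be as in Proposition \ref{finite}. The branch curve of $E$ consists of lines and of the duals of the nonlinear components $H\cap P$ of $\Delta\cap P$. The monodromy $w$ around such a dual acts on $\im(w-1)\simeq\Phi_H$ as $-T_H$. Since $w$ has finite order, $H$ is not of type (S), and so $w$ is elementary. Let $R$ be the normal subgroup generated by these elements, and apply Lemma \ref{finite-groups}.

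In case (a), $\ol\cN$ and $\IC(\ol E)$ have vanishing cycles of the same dimension along every curve. So the other factors of $\ol\cN$ are skyscrapers, and we are done.

In case (b), $M$ is ramified only along lines. We show that it is trivial. Fix $y\in P^\vee$, and let $G$ be the fundamental group of the complement of the tangent cone of the branch curve at $y$. The specialization of $\cN$ to the tangent plane at $y$ is a conical perverse sheaf \cite[\S10.3]{KS}. It has the same vanishing cycles $\phi_y$ as $\cN$, and its generic part is $E|_G$. Hence
\[
\mu(E|_G)\leq\dim\phi_y\cN=\dim\phi_{y^\vee}\cM\leq2 .
\]
If $E_1\neq E^G$, then the monodromy on $\phi_{y^\vee}\cM$ has the eigenvalue $1$. In that case the line $y^\vee$ is of type (U), and $\mu(E|_G)=1$. So Lemma \ref{conical} applies to each $G$-orbit in $W/W'$, and gives $\mu(M|_G)=0$. Since $M$ is already conical near $y$, this says that $\phi_y\IC(M)=0$.

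Let $M'$ be a nontrivial constituent of $M$. We have shown that the transform of $\IC(M')$ has no vanishing cycles along any curve. Being simple and nonconstant, it is a skyscraper. This is absurd, as $\IC(M')$ has full support. So $M$ is trivial, and $E\oplus\Q$ is the permutation representation of $W=\mathfrak A_m$ or $\mathfrak S_m$.

If $\ell\nmid m$, we are back in case (a). Otherwise let $K\subseteq\Bbbk^m$ be the vectors with sum zero, so that $K/\Bbbk$ is irreducible. Let $j$ be the inclusion of the complement of the branch curve. Away from finitely many points, $\IC(E\oplus\Q)$ reduces to $j_*\Bbbk^m[2]$, and there are exact sequences
\[
0\to j_*K\to j_*\Bbbk^m\to\Bbbk,\qquad
0\to\Bbbk\to j_*K\to j_*(K/\Bbbk)\to R^1j_*\Bbbk .
\]
The cokernels of $j_*\Bbbk^m\to\Bbbk$ and $j_*K\to j_*(K/\Bbbk)$ are constant sheaves on branch components whose monodromy has order divisible by $\ell$. Such components are lines. So $\IC(K/\Bbbk)$ is the only non-negligible factor.
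\end{proof}

\section{Fibrations with Linear Discriminant}\label{sec-linear}

Until Theorem \ref{one-factor}, assume that $n\geq2$ and that $\Delta$ is a union of hyperplanes. An example is the genus two system on a double plane branched along six lines.

\begin{lemma}\label{cubic}
We have $n=2$, and $T_H^2=1$ for every line $H$ of type \textup{(S)}.
\end{lemma}

\begin{proof}
The cubic form $\mathcal C(\xi_1,\xi_2,\xi_3)=\langle\nabla_{\xi_1}\theta(\xi_2),\theta(\xi_3)\rangle$ of \cite{DM} is the derivative of the period map. It is a nonzero rational section of $\Omega_B^{\otimes3}$ with poles in $\Delta$. Blow up any point $x\in B$, and let $r$ be a local equation of the exceptional divisor. For regular vector fields $\xi_i$, Lemma \ref{lines} shows that $r\nabla_{\xi_1}\theta(\xi_2)$ and $\theta(\xi_3)$ lie in $\cV^{>-1}$. Their pairing has order greater than $-2$. Hence the coefficients of $\mathcal C$ satisfy $\ord_x\mathcal C\geq-2$.

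More generally, let $s$ be a nonzero rational section of $\Omega_B^{\otimes3}(k)|_Z$ on a linear subspace $Z$. Suppose its poles are hyperplanes in $Z$, and $\ord_xs\geq k-2$ for all $x\in Z$. Taking $x$ general gives $k\leq2$, so the bundle is negative on every line. If $\dim Z>0$, then $s$ must have a pole, say of order $p$ along $Z'=\{t=0\}$. The order at a point of $Z'$ of a product of linear forms other than $t$ is unchanged by restriction to $Z'$. It follows that $(t^ps)|_{Z'}$ satisfies the same conditions, with $k+p$ in place of $k$.

Starting from $\mathcal C$ and $k=0$, we can repeat this $n$ times. So $n=2$, and all poles of $\mathcal C$ are simple. If $H=\{t=0\}$ were of type (S) with $T_H^2\ne1$, then $\mathcal C(\partial_t,\partial_t,\partial_t)$ would have a double pole. Indeed, its coefficient of $t^{-2}$ is a nonzero multiple of $\langle\log(T_H^2)u,u\rangle$, where $u$ spans the limit Hodge line of $\Phi_H$.
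\end{proof}

We study $V$ near a point $z\in B=\PP^2$. The local fundamental group $G$ is generated by meridians of the lines through $z$, and their product $c$ is central. Let $N$ be the logarithm of the unipotent part of $c$. Its image $I$ is the weight zero part of the limit mixed Hodge structure, so $I$ is rational and isotropic, and $G$ acts on it through a finite group. Hence lines of type (U) and (F) act trivially on $I$, while lines of type (S) act trivially or by a reflection.

Let $V^\pm$ be the generalized $\pm1$-eigenspaces of $c$. On the blow-up $\nu$ of $z$, the boundary has normal crossings near the exceptional curve $D$. There the bundles $\nu^*\cT_B$ and $F^1\cV^{>-1}$ agree in codimension one, hence everywhere. The eigenvalues of the residue along $D$ filter $\nu^*\cT_B|_D=\cO_D^{\oplus2}$. Among the graded pieces are the extended limit Hodge bundles $\mathcal A^\pm$ of $V^\pm$, and $\mathcal A^+$ is a subbundle. Since $D^2=-1$, semipositivity of the Hodge bundle on $D$ reads
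\[
\deg\mathcal A^+-\sum_{\Phi_H\subseteq V^+}a_H\geq0,\qquad
\lambda:=\deg\mathcal A^-+\tfrac12\rk\mathcal A^--\sum_{\Phi_H\subseteq V^-}a_H\geq0 .
\]
The sums are over lines through $z$, and $-a_H$ is the residue eigenvalue of $\theta$ in the direction normal to $H$. Thus $a_H=0$ for type (U), $a_H>0$ for type (F), and $a_H=\frac12$ for type (S). We record two consequences.
\begin{itemize}
\item[(D1)] Only lines of type (U) can act nontrivially on $V^+$, because $\deg\mathcal A^+\leq0$.
\item[(D2)] If $V=V^-$, then $\lambda+\sum_{H\ni z}a_H=1$.
\end{itemize}

\begin{lemma}\label{point}
There is a point $z$ at which $G$ acts on $V^-$ with infinite image.
\end{lemma}

\begin{proof}
Suppose there is a line $H$ of type (U), and let $v$ be a primitive vector in $\Phi_H$. Along $H$, the covector $\langle\theta,v\rangle$ is defined up to sign. It is nonzero, since the limit $F^1$ surjects onto the weight two quotient, and it kills $\cT_H$ by Lemma \ref{local}. Its square is a nonzero rational section of $\cO_H(-2)$, so it has a pole at some $z$. If $cv=v$ there, the equality $\nu^*\cT_B=F^1\cV^{>-1}$ would make it regular. So $v\in V^-$, and $T_H$ has infinite order on $V^-$.

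Otherwise every $T_H$ has finite order. If $c$ also had finite order at every point, the period map would extend over a blow-up of $B$. This is impossible, since a moduli space of polarized Abelian surfaces contains no complete surface \cite{vdG}. So $I\neq0$ at some $z$. On $I$, the element $c$ is central in a finite group generated by reflections, so its eigenvalues are $\pm1$. By (D1), $G$ acts trivially on $V^+$. Hence $N\neq0$ on $V^-$.
\end{proof}

We fix such a point $z$, and take it as the origin of affine coordinates $x_1,x_2$, with Euler field $e$.

\begin{lemma}\label{cone}
The following hold at $z$.
\begin{itemize}
\item[(a)] Let $0\neq v\in I\cap V^-$ be preserved by $G$ up to sign. Then exactly one line through $z$ negates $v$, and no line through $z$ has $\Phi_H=\Q v$.
\item[(b)] $V=V^-$. If $N=0$, then $G$ acts irreducibly on $V_\C$.
\end{itemize}
\end{lemma}

\begin{proof}
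Expand the $V^-$-component of $\theta$ along $D$, and let $\theta_0$ be the term of weight $\frac12$, the lowest possible. It is a closed form on the complement of the lines in $\C^2$, homogeneous up to the action of $N$. Its image contains the limit Hodge bundle $F^1$ of $V^-$. Along each line it inherits from $\theta$ the property of taking values in $\cV^{>-1}$, and of sending tangent vectors to the kernel of the residue, hence to $\cV^{\geq0}$. So $\langle\theta_0(\partial_{x_1}),\theta_0(\partial_{x_2})\rangle$ has no poles along the lines. It is homogeneous of degree $-1$, so it vanishes. The image of $\theta_0$ is therefore isotropic, and it equals $F^1$.

(a) The form $\langle\theta_0,v\rangle$ is nonzero, closed and homogeneous of weight $\frac12$. So it equals $da$, where $a=2\langle\theta_0(e),v\rangle$. The function $a^2$ is single-valued and homogeneous of degree one. It has no poles, because $e$ is tangent to the lines. Thus $a^2$ is a nonzero linear form, and its zero set is the unique line negating $v$. If $\Phi_H=\Q v$, then $a$ vanishes on $H$ by Lemma \ref{local}, although $T_H$ fixes $v$. This is a contradiction.

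(b) Suppose first that $N\neq0$ on $V^-$. If $V^-$ had rank two, we could apply (a) to a generator of $I\cap V^-$. Only one line would act nontrivially on $V^-$, and by Lemma \ref{cubic} it would act as $-1$. This contradicts the choice of $z$, so $V=V^-$.

Suppose now that $N=0$ on $V^-$. The limit variation on $V^-_\C$ is then pure, and is a sum of subvariations which are irreducible as local systems \cite{Del87}. Its Hodge bundle $F^1$ is not flat, since the monodromy is integral and infinite. The section $2\theta_0(e)$ of $F^1$ has derivative $\theta_0$, whose image is $F^1$. Projecting to a summand $U$, we see that $F^1U$ is flat if it has rank one. So some summand has $\rk F^1U=2$, which gives $V=V^-$ and $F^1\subseteq U$. Any other summand has type $(0,1)$, so its conjugate is a flat subbundle of $F^1\subseteq U$. This would force $F^1=U$ to be flat. Hence $U=V_\C$.
\end{proof}

\begin{proposition}\label{linear}
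$\ol V$ is irreducible.
\end{proposition}

\begin{proof}
\emph{Case 1: $N=0$.} Here $c=-1$, and $\IC(V|_G)$ is an absolutely simple conical perverse sheaf on $\C^2$ of rank four. Its Fourier--Sato transform is $\IC(F)$, where $F$ is the local system of vanishing cycles $\phi_z\cM$. On an affine line, $F$ is Katz's middle convolution of $V|_G$ with the quadratic character \cite{Katz}. Thus $F$ is rational and absolutely irreducible, its local monodromies $w$ have product $-1$, and each acts on $\im(w-1)$ with the eigenvalues of some $-T_H|_{\Phi_H}$.

By Proposition \ref{curve}, $\cN$ has full support. So $F\simeq\phi_{z^\vee}\cN$ is a sub-local system of $E$ near $z^\vee$, and has finite monodromy. The $w$ are then elementary, and Lemma \ref{finite-groups}(a) holds for $F$. The reduction of $\IC(F)$ therefore has no factors on lines. It has none at the origin either, since $c=-1$. So it is simple. The Fourier--Sato transform is an equivalence on conical perverse sheaves over any field \cite[\S3.7, \S10.3]{KS}, and it commutes with reduction. Hence $\ol V$ is already irreducible under $G$.

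\emph{Case 2: $N\neq0$.} The element $c$ acts on $I$ as $-1$, and by (D2) at most two lines of type (S) pass through $z$. If $\dim I=1$, let $v$ span $I$. If $\dim I=2$, there are exactly two such lines, and they act on $I$ by commuting reflections which negate vectors $v$ and $v_2$ respectively. All other lines through $z$ are then of type (U). In either case Lemma \ref{cone}(a) applies to $v$. Let $H=\{t=0\}$ be the line negating it. Then $v\in\Phi_H$, and $N\neq0$ on $\Phi_H$.

Along $H$, the lattice $\Phi_H\cap V_\Z$ defines a family of elliptic curves up to sign, whose $j$-map has a pole at $z$. We claim that
\begin{equation}\label{jbound}
\deg j\leq6,\quad\text{and the pole of $j$ at $z$ has order at most $5$.}
\end{equation}
For the Hodge metric, $\log(\|dt\|^2/|t|)$ is plurisubharmonic off $\Delta$ and bounded above near the smooth points of $\Delta$. It is therefore locally bounded above everywhere. So the generator $\omega=t^{1/2}\theta(\partial_t)|_H$ of the Hodge line has norm locally bounded below. The Weierstrass coefficients $g_2,g_3$ with respect to $\omega$ then have at most logarithmic growth, and are holomorphic. As $\omega^2$ transforms like a generator of the normal bundle $\cO_H(1)$, they are sections of $\cO_H(2)$ and $\cO_H(3)$. The sextic $g_2^3-27g_3^2$ cannot vanish only at $z$, since a smooth family over $\mathbb A^1$ is isotrivial. This proves \eqref{jbound}.

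For any family with $1\le\deg j\leq6$, the monodromy and $-1$ generate a subgroup of index at most six in $\mathrm{SL}_2(\Z)$. So the family is absolutely irreducible modulo $\ell$. The logarithm of the unipotent monodromy at a pole of order $w$ is $w$ times a primitive matrix, so it is nonzero modulo $\ell$.

Put $\pi=(1-T_H)/2$. By the above, $\pi$ is nonzero on exactly one factor $S$ of $\ol V$, which is self-dual of multiplicity one. Choosing an invariant $\Z_\ell$-lattice with $\ell\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$ shows that $\ol V$ is the semisimplification of the symplectic representation $\Lambda/\ell\Lambda^\vee\oplus\Lambda^\vee/\Lambda$. So $S$ is symplectic.

Assume that $\ol V$ is reducible. Then $\dim S=2$, and an element $g$ acts on $S$ as the reduction of $\pi g\pi$. The lines of type (F) and (S) through $z$ preserve $v$ up to sign and have monodromy of order prime to $\ell$, so they act on $S$ as $\pm1$. But $c$ does not, by \eqref{jbound}. So there is a line $H'\ni z$ of type (U) such that $N'=T_{H'}-1$ is nonzero on $S$. Since $N'$ has rank one,
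\begin{equation}\label{zero}
N'\text{ is zero on the other factors of }\ol V.
\end{equation}
A generator $v'$ of $\Phi_{H'}$ lies in $I^\perp$, and it is not proportional to $v$ by Lemma \ref{cone}(a).

If $\dim I=1$, then $N'$ is nonzero on $v^\perp/v$. This is a family of elliptic curves up to sign on $D$, with $\deg j=12\lambda\leq6$ by (D2). Its reduction is an irreducible $G$-module on which $\pi=0$ and $N'\neq0$. This contradicts \eqref{zero}.

If $\dim I=2$, let $H_2$ be the line negating $v_2$, and define $\pi_2$ and $S_2$ as above. Then $S_2\neq S$, because $T_{H_2}$ fixes $v$. A symplectic operator which is trivial on $I$ has the form $1+Q$ with $Q\in\mathrm{Sym}^2I$. On $\Phi_{H_2}\cap V_\Z$, the operator $\pi_2Q\pi_2$ is a multiple $w(Q)$ of a fixed primitive nilpotent matrix. The function $w$ is proportional to the coefficient of $v_2^2$, so it is additive and invariant under conjugation by $G$. It vanishes on $-T_HT_{H_2}-1$, since conjugation by $T_{H_2}$ inverts $-T_HT_{H_2}$. Writing $c$ as the product of the meridians, we get
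\[
w(N)=\sum_{H''\ni z\text{ of type (U)}}w(T_{H''}-1).
\]
The terms lie in $\frac12\Z$, and they have the same sign because the limit mixed Hodge structures are polarized. We have $|w(N)|\leq5$ by \eqref{jbound} for $H_2$, and $w(N')\neq0$ because $v'\notin\Q v$. So $2w(N')$ is a nonzero integer of absolute value at most $10$. Thus $N'\neq0$ on $S_2$, which again contradicts \eqref{zero}.
\end{proof}

We now drop the assumptions on $n$ and $\Delta$, and combine the cases.

\begin{theorem}\label{one-factor}
Let $\ell$ be admissible. Then $V_\Bbbk$ has exactly one nontrivial composition factor. Moreover, every component $H$ of $\Delta$ with $T_H\equiv1\pmod\ell$ is a hyperplane.
\end{theorem}

\begin{proof}
For $n=1$ this is Lemma \ref{elliptic}, and for $n\geq2$ with linear discriminant it is Proposition \ref{linear}. Otherwise, Propositions \ref{curve} and \ref{full} show that $\ol\cM$ has exactly one non-negligible factor. Every nontrivial factor $U$ of $\ol V$ gives a non-negligible factor $\IC(U)$ of $\ol\cM$, and there is at least one by Lemma \ref{nontrivial}. This proves the first statement, and shows that the factors of $\ol\cM$ supported on curves are negligible. If $T_H\equiv1$, then the factors of full support have no vanishing cycles along $H\cap P$, while $\ol\cM$ does. So some factor is supported on $H\cap P$, which must be a line.
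\end{proof}

\section{Torsion Sections}\label{sec-torsion}

By Theorem \ref{one-factor}, reducibility can only be caused by a torsion section. As for elliptic surfaces, we bound its order by counting the fiber components that it permutes.

\begin{proposition}\label{torsion}
Let $\ell$ be admissible, and suppose $\ell\nmid\chi(X_b,A)$ for an ample line bundle $A$. If $V_\Bbbk$ is reducible, then $\rho(X)\geq2\ell$.
\end{proposition}

\begin{proof}
By Theorem \ref{one-factor}, the first or the last factor of a composition series of $V_\Bbbk$ is trivial. The polarization $A$ makes $V_\Bbbk$ self-dual, so $H_1(X_b,\F_\ell)$ has a nonzero invariant vector. Translation by the corresponding $\ell$-torsion section is a birational automorphism $g$ of $X$ over $B$. It is an isomorphism in codimension one, so it acts on prime divisors and on $\Pic X$, preserving the Beauville--Bogomolov form $q$.

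Let $\Lambda\subseteq\Pic X$ be the kernel of restriction to the generic fiber. As $f$ is equidimensional, $\Lambda$ is generated by the components of the divisors $f^{-1}(H)$, and the relations are the divisors $f^*\mathrm{div}(\varphi)$. If $f^{-1}(H)$ has $k_H$ components, then
\begin{equation}\label{rank}
\rho(X)\geq1+\rk\Lambda=2+\sum_H(k_H-1).
\end{equation}
The class $\eta=g^*A-A$ restricts to a point of exact order $\ell$ in $\Pic^0(X_b)$. So $\eta\notin\Lambda$, while $\ell\eta$ and $g^*\eta-\eta$ lie in $\Lambda$. Since $g^*$ has finite order, $\eta\in(g^*-1)\Lambda_\Q$. Thus $\eta$ is a rational combination of vertical prime divisors moved by $g$. Such divisors exist, since $\Pic X$ is torsion-free.

We claim that they lie over hyperplanes. If $H$ is not a hyperplane, then the cokernel of $T_H-1$ has no $\ell$-torsion, by Theorem \ref{one-factor} and the list of types. Near a general point of $H$, our section is therefore $\gamma/\ell$ for an invariant class $\gamma\in H_1(X_b,\Z)$. The 1-form $\beta=\int_\gamma\theta$ is single-valued, and it extends over $H$ because $\theta$ takes values in $\cV^{>-1}$. Locally over $B$, the map $g$ is the flow at time $\pm1/\ell$ of the vector field dual to $f^*\beta$. So $g$ preserves each component of $f^{-1}(H)$.

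Now assume $\rho(X)<2\ell$. By \eqref{rank}, the moved divisors lie over a single hyperplane $H$, and $\ell\leq k_H<2\ell$. Let $D_i$ be the components over $H$, and put $L=f^*\cO(1)$. On the span of the $D_i$, the form $q$ is negative semidefinite with radical $\Q L$, and $q(D_i,D_j)\geq0$ for $i\neq j$. The reflection in a prime divisor of negative square is integral \cite{Mar}. So the $D_i$ form an affine Dynkin diagram with an automorphism of order $\ell$. This diagram must be a cycle, of length $k_H=\ell$, and $g$ permutes the $D_i$ transitively.

The multiplicities in each divisor $f^*H'$ have greatest common divisor one \cite{Kim,KOS,KV}. Hence a vertical divisor whose class lies in $\sum\Q D_i$ is a pullback away from $H$. Since $L=f^*H$, this gives $\Lambda\cap\sum\Q D_i=\sum\Z D_i$. Write $\eta=\sum x_iD_i$. As $g^*\eta-\eta\in\Lambda$, the $x_i$ are all congruent modulo $\Z$. So $\eta$ differs by an element of $\Lambda$ from a line bundle $\eta'$ which is a rational multiple of $L$.

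The sheaves $R^if_*\eta'$ are torsion-free by Koll\'ar's theorem \cite[Corollary 10.15]{Kol}. They vanish generically, as $\eta'|_{X_b}$ is a nontrivial point of $\Pic^0(X_b)$. So $\chi(X,\eta')=0$. But $\chi(X,\eta')$ depends only on $q(\eta')=0$ \cite{Huy}, so it equals $\chi(X,\cO_X)=n+1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{irreducible}
Let $\ell$ be admissible, and suppose $\ell\nmid\chi(X_b,A)$ for an ample line bundle $A$. If $n\leq3$, or $n\geq10$, or $\rho(X)<2\ell$, then $V_\Bbbk$ is irreducible.
\end{theorem}

\begin{proof}
We have $b_2(X)\leq23$ for $n\le2$ by \cite{Guan}, for $n=3$ by work of Fu, Wang, Wang and Zheng (see \cite[\S1]{FWZ2}), and for $n\geq10$ by \cite[Theorem 1.1]{FWZ2}. In these cases $\rho(X)\leq21<2\ell$. Now apply Proposition \ref{torsion}.
\end{proof}

\begin{corollary}\label{surjective}
In the situation of Theorem \ref{irreducible}, suppose that $\Delta$ has no component of type \textup{(S)}. Suppose also that either all components, or at least one nonlinear component, are of type \textup{(U)}. Then the monodromy group is dense in $\Sp_{2n}(\Z_\ell)$.
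\end{corollary}

\begin{proof}
The monodromy group modulo $\ell$ is generated by the conjugates of the $T_H$, and it contains a transvection by Theorem \ref{one-factor}. Decompose $V_{\F_\ell}$ into irreducibles under the normal subgroup generated by transvections. Each transvection acts on just one summand. So the summands are pairwise non-isomorphic, have dimension at least two, and are permuted transitively. If some $T_H$ moved a summand, it would have the eigenvalue $-1$, because $\rk(T_H-1)\leq2$. So there is only one summand. An irreducible subgroup of $\Sp_{2n}(\F_\ell)$ generated by transvections is the whole group \cite{McL}, and for $\ell\geq5$ no proper closed subgroup of $\Sp_{2n}(\Z_\ell)$ surjects onto it \cite{Ser}.
\end{proof}

We end with two examples showing that the conditions on $\ell$ are needed.

\begin{example}\label{ex-sharp}
Let $\ell\in\{2,3,5,7,13\}$, and take an elliptic surface over $X_0(\ell)\simeq\PP^1$ with the natural $j$-map. Up to quadratic twist, its singular fibers are $\mathrm I_1$, $\mathrm I_\ell$, and a fiber of type $\mathrm{III}$ or $\mathrm{II}$ over each elliptic point of order $2$ or $3$. Their Euler numbers add up to $6,6,12,12,24$ respectively. Each starred fiber adds $6$, the total is divisible by $12$, and twisting changes the stars at any even set of points. So some twist is a K3 surface $S$, with monodromy in $\Gamma_0(\ell)$.

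The fibration $S^{[n]}\to\PP^n$ has maximal variation and principally polarized fibers. Its representation $V_{\F_\ell}$ has an invariant Lagrangian subspace $U$, with quotient $U^\vee$. So it is reducible, and its number of nontrivial composition factors is even. Theorem \ref{intro-A} therefore fails for these five primes, for every $n$.
\end{example}

\begin{example}\label{ex-kummer}
If $\ell$ divides the degree of the primitive polarization of $X_b$, then the radical of that polarization modulo $\ell$ is a proper nonzero subrepresentation. For the generalized Kummer fibration attached to a general Abelian surface of type $(1,n+1)$, the polarization has type $(1,\dots,1,n+1)$ \cite{Wie}. So $V_{\F_\ell}$ is reducible whenever $\ell\mid n+1$, and trivial factors occur in Theorem \ref{intro-A} for arbitrarily large $\ell$.
\end{example}

\end{document}
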